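\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E\,}
\def\P{\mathbb P}
\def\LL{\mathbb L}
\def\HH{\mathbb H}
\def\V{\mathbb V}
\def\En{\mathcal E_n}
\def\lb{\langle}
\def\rb{\rangle}
\def\vp{\varphi}

\begin{document}

\title[The stochastic Landau-Lifshitz-Gilbert equation]
{A Short Construction of Weak Solutions of the Stochastic Landau-Lifshitz-Gilbert Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brze\'zniak and Goldys on the existence and regularity of $\mathbb S^2$-valued weak martingale solutions of the stochastic Landau-Lifshitz-Gilbert equation in a bounded three-dimensional domain. The Laplacian is replaced by its Yosida approximation. The resulting problem is an ordinary differential equation which retains the constraint, the dissipation of energy and the divergence structure of the original one.
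\end{abstract}

\maketitle \tableofcontents

\section{Introduction}
In the theory of ferromagnetism of Landau and Lifshitz \cite{LL} and Gilbert \cite{Gi}, the state of a magnet filling a bounded domain $D\subset\R^3$ is a field $u$ of unit vectors. It precesses around an effective field and relaxes towards it. Following Brown \cite{Br}, thermal agitation is modelled by adding a white noise to this field. If only the exchange energy is retained, and the noise acts on the precession alone, one arrives at the stochastic Landau-Lifshitz-Gilbert (LLG) equation
\begin{equation}\label{llg}
\left\{\begin{array}{ll}
du=\left[\lambda_1u\times\Delta u-\lambda_2u\times(u\times\Delta u)\right]dt+\lambda_3(u\times h)\circ dW,& t>0,\ x\in D,\\[2pt]
\frac{\partial u}{\partial\nu}=0,& t>0,\ x\in\partial D,\\[2pt]
u(0,x)=u_0(x),& x\in D.
\end{array}\right.
\end{equation}
Here $\lambda_1,\lambda_3\in\R$, $\lambda_2>0$, $h:D\to\R^3$ is given, $\nu$ is the outer normal, $W$ is a real Wiener process and the noise is of Stratonovich type.

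\par\medskip\noindent
For $\lambda_3=0$ global weak solutions were constructed by Visintin \cite{Vi} and by Alouges and Soyeur \cite{AS}. The stochastic result is due to Brze\'zniak and Goldys \cite{BG}, see also their paper with Jegaraj \cite{BGJ}. Their Faedo-Galerkin approximations do not satisfy $|u|=1$. The cubic term is therefore estimated in a space larger than $L^2$, and tightness is proved in fractional Sobolev spaces. The limit is identified by the Skorohod and martingale representation theorems, and the constraint is recovered at the end.

Other proofs come from convergent numerical schemes \cite{BBNP,ABH,GLT,GGL}. The closest to ours is that of Goldys, Le and Tran \cite{GLT}, which was proposed as a simpler alternative to \cite{BGJ}. They remove the stochastic integral by the transformation of Doss \cite{Do} and Sussmann \cite{Su} and compute the commutator of this transformation with the Laplacian. They then pass to the Gilbert form of the new equation and solve it by finite elements. They assume that $h\in W^{2,\infty}$ and $|h|=1$.

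\par\medskip\noindent
In this paper we prove the full theorem of \cite{BG} by replacing $\Delta$ in \eqref{llg} with the bounded operator
\[\Delta_nu=n(v-u)=\Delta v,\qquad\text{where}\quad v=\left(I-\tfrac1n\Delta\right)^{-1}u .\]
The drift is still orthogonal to $u$ at every point, so the approximate solutions take values in the sphere. Moreover, $\Delta_nu$ is parallel to $v-u$, and hence
\begin{equation}\label{idea}
u\times\Delta_nu=v\times\Delta v=\operatorname{div}(v\times\nabla v),
\end{equation}
with no error term. These two facts reduce the proof to one energy estimate and one deterministic passage to the limit, both in $L^2$. Compactness comes from the theorems of Rellich and Arzel\`a-Ascoli. We need no discretization, no Sobolev or interpolation inequalities, no fractional spaces, and neither of the two representation theorems.

The use of the Doss-Sussmann transformation for \eqref{llg} is taken from \cite{GLT}, although we never have to differentiate it in $x$. The operator $\Delta_n$ and its variational description are the classical constructions of Yosida and Moreau, see \cite{Bre}. The idea of preserving the constraint by making the Laplacian bounded underlies the lattice approximation of Sulem, Sulem and Bardos \cite{SSB}. A Gilbert equation whose effective field involves the resolvent of the Laplacian appears as a physical model in \cite{HOT}. Constructing a solution as the coordinate process under a limit law is standard, see \cite{SV}. We are not aware of an earlier existence proof based on \eqref{idea}. Our argument uses that the noise is one-dimensional, as it is in the theorem of \cite{BG}; for more general noise see \cite{ABH,GGL}.

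\par\medskip\noindent
Section 2 contains the definition of a solution and the main result, Theorem \ref{main}. In Section 3 we solve the approximate equation and estimate its energy. In Section 4 we pass to the limit. The Appendix recalls the textbook results on which we rely.

\par\medskip\noindent
We write $\LL^p$ and $\HH^{k,p}$ for the Lebesgue and Sobolev spaces of $\R^3$-valued functions on $D$. The norm and inner product are $|\cdot|$ and $a\cdot b$ in $\R^3$, and $\|\cdot\|$ and $\lb\cdot,\cdot\rb$ in $\LL^2$. The essential supremum of $|u|$ is $\|u\|_\infty$. We often use the identity $(a\times b)\cdot c=-b\cdot(a\times c)$. Of the bounded domain $D$ we require only that the embedding $\HH^{1,2}\subset\LL^2$ be compact. This is also needed in \cite{BG}, and by the Rellich theorem it holds if $\partial D$ is Lipschitz. The constants $C$ and $C_T$ do not depend on $n$.

\section{The notion of a solution and the main result}
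The space $\V=\HH^{1,2}\cap\LL^\infty$ is closed under the vector product, and the Leibniz rule holds in it. For $u,\vp\in\V$ put
\[B(u,\vp)=\sum_i\lb\partial_iu,u\times\partial_i\vp\rb=\lb\nabla u,\nabla(u\times\vp)\rb .\]
The two expressions agree because $\partial_iu\cdot(\partial_iu\times\vp)=0$. For $u\in\V$ and $m\in\LL^2$ we write $m=u\times\Delta u$ if
\begin{equation}\label{weak}
\lb m,\vp\rb=B(u,\vp)\quad\text{for all }\vp\in\V,
\end{equation}
and then $u\times(u\times\Delta u)$ means the pointwise product $u\times m$. Condition \eqref{weak} determines $m$ uniquely. For $\vp\in C_0^\infty$ it is the distributional meaning of $u\times\Delta u$ used in \cite{BG}. The remaining test functions express the boundary condition.

\begin{lemma}\label{lem-B}
For every $R>0$ the set
\[S_R=\left\{v\in\V:\ \|v\|_\infty\le1,\ \|\nabla v\|^2\le R\right\}\]
is compact in $\LL^2$. For every $\vp\in\V$ the function $B(\cdot,\vp)$ is continuous on $S_R$ in the $\LL^2$ norm.
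\end{lemma}
\begin{proof}
The set is bounded in $\HH^{1,2}$, hence relatively compact in $\LL^2$. Let $v_k\in S_R$ converge to $v$ in $\LL^2$. Then $\partial_iv_k\to\partial_iv$ weakly in $\LL^2$ and $v\in S_R$. By dominated convergence $v_k\times\partial_i\vp\to v\times\partial_i\vp$ strongly in $\LL^2$. Thus $B(v_k,\vp)\to B(v,\vp)$.
\end{proof}

For $h\in\LL^\infty$ the operator $Gu=\lambda_3u\times h$ is bounded on $\LL^2$ and on $\LL^\infty$. As in \cite{BG}, the Stratonovich integral in \eqref{llg} is
\[\int_0^tGu\circ dW=\int_0^tGu\,dW+\frac12\int_0^tG^2u\,ds .\]
At each point of $D$ the operator $G$ acts as a skew-symmetric matrix, so $e^{rG}$, $r\in\R$, acts as a rotation of $\R^3$. In particular $e^{rG}$ is an isometry of $\LL^2$ and of $\LL^\infty$, and it is a Lipschitz function of $r$ in both operator norms. Let $\mathcal W$ be the space of continuous functions $w:[0,\infty)\to\R$ with $w(0)=0$.

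\begin{lemma}\label{lem-rot}
For $u_0\in\LL^2$, $w\in\mathcal W$ and $f\in L^2(0,T;\LL^2)$ let
\begin{equation}\label{mild}
u(t)=e^{w(t)G}\left(u_0+\int_0^te^{-w(s)G}f(s)\,ds\right),\quad t\le T.
\end{equation}
Then for $s\le t\le T$
\begin{equation}\label{incr}
\|u(t)-u(s)\|\le\|Gu(s)\|\,|w(t)-w(s)|+(t-s)^{1/2}\|f\|_{L^2(0,T;\LL^2)} .
\end{equation}
If $w=W$ is a Wiener process and $f$ is progressively measurable, with paths a.s. in $L^2(0,T;\LL^2)$, then a.s.
\begin{equation}\label{strat}
u(t)=u_0+\int_0^tf\,ds+\int_0^tGu\circ dW,\quad t\le T.
\end{equation}
\end{lemma}
\begin{proof}
Inequality \eqref{incr} follows from $\|e^{rG}y-y\|\le|r|\,\|Gy\|$ and
\[u(t)=e^{(w(t)-w(s))G}u(s)+\int_s^te^{(w(t)-w(r))G}f(r)\,dr .\]
Let $z(t)$ be the expression in the large brackets in \eqref{mild}, and let $\vp\in\LL^2$. The It\^o formula for the process $(W,z)$ and the function $(r,z)\mapsto\lb e^{rG}z,\vp\rb$ reads
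\[d\lb u,\vp\rb=\lb f+\tfrac12G^2u,\vp\rb\,dt+\lb Gu,\vp\rb\,dW .\]
Letting $\vp$ run through a basis of $\LL^2$ gives \eqref{strat}.
\end{proof}

\begin{definition}\label{def}
A weak martingale solution of \eqref{llg} is a system $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\P,W,u)$ in which the filtration satisfies the usual conditions, $W$ is a real $(\mathcal F_t)$-Wiener process, and $u$ is a progressively measurable $\LL^2$-valued process with the following properties.\\
(i) Almost every path of $u$ takes values in $\V$ and is continuous in $\HH^{-1,2}$.\\
(ii) $\E\sup_{t\le T}\left(\|u(t)\|^2+\|\nabla u(t)\|^2\right)<\infty$ for all $T>0$.\\
(iii) For all $\vp\in C_0^\infty(D,\R^3)$ and $t\ge0$, almost surely,
\[\lb u(t)-u_0,\vp\rb=\lambda_1\int_0^tB(u,\vp)\,ds+\lambda_2\int_0^tB(u,u\times\vp)\,ds+\int_0^t\lb Gu,\vp\rb\circ dW .\]
\end{definition}

This is Definition 2.4 of \cite{BG} with two adjustments. We ask explicitly that $u(t)$ be bounded, so that all terms in (iii) make sense. We also give the $\lambda_1$ term the sign dictated by \eqref{llg}, as in \cite{GLT}; it is misprinted in \cite{BG}.

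\begin{theorem}\label{main}
Let $h\in\HH^{1,2}\cap\LL^\infty$, and let $u_0\in\HH^{1,2}$ satisfy $|u_0|=1$ a.e. Then \eqref{llg} has a weak martingale solution with the following properties.\\
(a) For all $T>0$
\[\E\int_0^T\|u(t)\times\Delta u(t)\|^2\,dt<\infty .\]
(b) Almost surely, for all $t\ge0$,
\[u(t)=u_0+\lambda_1\int_0^tu\times\Delta u\,ds-\lambda_2\int_0^tu\times(u\times\Delta u)\,ds+\lambda_3\int_0^t(u\times h)\circ dW,\]
with two Bochner integrals and a Stratonovich integral, all in $\LL^2$.\\
(c) Almost surely, $u\in C^\alpha([0,T];\LL^2)$ for all $T>0$ and $\alpha\in(0,\frac12)$.\\
(d) Almost surely, for all $t\ge0$, we have $|u(t,x)|=1$ for a.e. $x\in D$.
\end{theorem}

This contains Theorem 2.5 of \cite{BG}, where $h\in\HH^{1,\infty}$. The assumptions of Theorem \ref{main} are in force from now on.

\section{Yosida approximation}
For $n\ge1$ and $u\in\LL^2$ let
\begin{equation}\label{min}
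\En(u)=\min_{v\in\HH^{1,2}}\left(\|\nabla v\|^2+n\|u-v\|^2\right).
\end{equation}
By the Riesz representation theorem there is a unique minimizer $v=J_nu$, and it depends linearly on $u$. With $\Delta_nu=n(v-u)$, its Euler-Lagrange equation is
\begin{equation}\label{EL}
-\lb\Delta_nu,\vp\rb=\lb\nabla v,\nabla\vp\rb,\quad\vp\in\HH^{1,2}.
\end{equation}
If $\tilde u\in\LL^2$ and $\tilde v=J_n\tilde u$, then writing $\tilde u=\tilde v+(\tilde u-\tilde v)$ we get
\[-\lb\Delta_nu,\tilde u\rb=\lb\nabla v,\nabla\tilde v\rb+n\lb u-v,\tilde u-\tilde v\rb .\]
Thus $-\Delta_n$ is a symmetric nonnegative operator on $\LL^2$, and
\begin{equation}\label{CS}
\En(u)=-\lb\Delta_nu,u\rb,\qquad 2|\lb\Delta_nu,\tilde u\rb|\le\En(u)+\En(\tilde u).
\end{equation}
The choice $v=0$ in \eqref{min} gives $0\le-\Delta_n\le nI$. Hence $\Delta_n$ is bounded and $J_n=I+\frac1n\Delta_n$ is a contraction of $\LL^2$.

\begin{lemma}\label{lem-Y}
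Let $u\in\LL^\infty$ and $v=J_nu$. Then
\begin{align}
\|v\|_\infty&\le\|u\|_\infty,\label{max}\\
\lb u\times\Delta_nu,\vp\rb&=B(v,\vp),\quad\vp\in\V,\label{div}\\
\En(Gu)&\le C\left(\En(u)+\|u\|_\infty^2\right).\label{noise}
\end{align}
\end{lemma}
\begin{proof}[Proof of inequality \eqref{max}]
Fix a unit vector $a\in\R^3$ and put $\rho=(v\cdot a-\|u\|_\infty)^+$. By \eqref{EL} with $\vp=\rho a$,
\[n\int_D\rho^2\,dx\le n\lb v-u,\rho a\rb=-\int_D|\nabla\rho|^2\,dx\le0 .\]
So $v\cdot a\le\|u\|_\infty$ a.e. Now let $a$ run through a countable dense subset of $\mathbb S^2$.
\end{proof}
\begin{proof}[Proof of identity \eqref{div}]
We have $(v-u)\times\Delta_nu=0$, and $v\times\vp\in\V$ by \eqref{max}. Hence, by \eqref{EL},
\[\lb u\times\Delta_nu,\vp\rb=\lb v\times\Delta_nu,\vp\rb=-\lb\Delta_nu,v\times\vp\rb=\lb\nabla v,\nabla(v\times\vp)\rb .\qedhere\]
\end{proof}
\begin{proof}[Proof of inequality \eqref{noise}]
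Using $Gv$ as a competitor in \eqref{min}, and then \eqref{max}, we get
\[\En(Gu)\le\|\nabla(Gv)\|^2+n\|G(u-v)\|^2\le2\lambda_3^2\left(\|h\|_\infty^2\,\En(u)+\|\nabla h\|^2\|u\|_\infty^2\right).\qedhere\]
\end{proof}

Put $F(u,m)=\lambda_1m-\lambda_2u\times m$ and $F_n(u)=F(u,u\times\Delta_nu)$. For a fixed path $w\in\mathcal W$ the approximate equation is
\begin{equation}\label{eqn-n}
u_n(t)=e^{w(t)G}\left(u_0+\int_0^te^{-w(s)G}F_n(u_n(s))\,ds\right),\quad t\ge0 .
\end{equation}

\begin{lemma}\label{lem-ode}
Equation \eqref{eqn-n} has a unique solution $u_n\in C([0,\infty);\LL^\infty)$, and $|u_n(t)|=1$ a.e. in $D$ for every $t$. The restriction of $u_n$ to $[0,t]$ is a continuous function of the restriction of $w$ to $[0,t]$.
\end{lemma}
\begin{proof}
For $z=e^{-wG}u_n$, equation \eqref{eqn-n} is the ordinary differential equation
\[z'=e^{-w(t)G}F_n\big(e^{w(t)G}z\big),\quad z(0)=u_0,\]
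in $\LL^\infty$. By \eqref{max}, $\Delta_n$ is bounded on $\LL^\infty$. So for $z$ in a bounded set the right-hand side is bounded and Lipschitz in $(w(t),z)$, and there is a unique maximal solution. Rotations preserve the inner product of $\R^3$, hence
\[\frac{d}{dt}|z|^2=2z\cdot z'=2u_n\cdot F_n(u_n)=0\quad\text{in }L^\infty(D).\]
Therefore $|u_n|=|z|=1$ and the solution is global. The last claim follows from the Lipschitz property and the Gronwall inequality.
\end{proof}

We associate with $u_n$ the following functions of $w$:
\[v_n=J_nu_n,\qquad m_n=u_n\times\Delta_nu_n,\qquad X_n(T)=\sup_{t\le T}\En(u_n(t))+\int_0^T\|m_n(t)\|^2\,dt .\]
By \eqref{min} and \eqref{max},
\begin{equation}\label{control}
X_n(T)\le R\quad\Longrightarrow\quad v_n(t)\in S_R\ \text{ and }\ \|u_n(t)-v_n(t)\|^2\le R/n\ \text{ for all }t\le T.
\end{equation}
Let $\mathbf P$ be the Wiener measure on $\mathcal W$ and $\mathbf E$ the corresponding expectation. We need only one a priori estimate.

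\begin{theorem}\label{apriori}
For all $T>0$ and $n\ge1$ we have $\mathbf E\,X_n(T)^2\le C_T$.
\end{theorem}
\begin{proof}
Under $\mathbf P$ the path $w$ is a Wiener process, and $u_n$ is adapted by Lemma \ref{lem-ode}. By Lemma \ref{lem-rot},
\[du_n=\left(F_n(u_n)+\tfrac12G^2u_n\right)dt+Gu_n\,dw .\]
Since $m_n$ is orthogonal to $\Delta_nu_n$,
\[\lb\Delta_nu_n,F_n(u_n)\rb=-\lambda_2\lb\Delta_nu_n,u_n\times m_n\rb=\lambda_2\|m_n\|^2 .\]
Hence the It\^o formula for the bounded quadratic form $\En$ on $\LL^2$ gives
\begin{equation}\label{energy}
\En(u_n(t))+2\lambda_2\int_0^t\|m_n\|^2\,ds=\En(u_0)+\int_0^tp_n\,ds+\int_0^tq_n\,dw,
\end{equation}
where
\[p_n=\En(Gu_n)-\lb\Delta_nu_n,G^2u_n\rb,\qquad q_n=-2\lb\Delta_nu_n,Gu_n\rb .\]
Apply \eqref{noise} to $u_n$ and to $Gu_n$, recalling that $|u_n|=1$. Together with \eqref{CS} this yields
\[|p_n|+|q_n|\le C\left(1+\En(u_n)\right).\]
Also $\En(u_0)\le\|\nabla u_0\|^2$, by the choice $v=u_0$ in \eqref{min}. Now take the supremum over time in \eqref{energy} and square. Since $\lambda_2>0$, the Cauchy-Schwarz inequality and Doob's $L^2$ inequality give
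\[\mathbf E\,X_n(t)^2\le C_T+C_T\int_0^t\mathbf E\,X_n(s)^2\,ds,\quad t\le T.\]
For fixed $n$ the variable $X_n(T)$ is bounded, because $|u_n|=1$ and $\Delta_n$ is bounded. So the Gronwall inequality applies and proves the claim.
\end{proof}

\section{Tightness and passage to the limit}
Let $\Omega=C([0,\infty);\LL^2)\times\mathcal W$. With the topology of locally uniform convergence this is a Polish space. Let $\mu_n$ be the law on $\Omega$ of $(v_n,w)$ under $\mathbf P$.

\begin{lemma}\label{lem-tight}
The measures $\mu_n$, $n\ge1$, form a tight family.
\end{lemma}
\begin{proof}
Let $\delta>0$. By Theorem \ref{apriori} and the H\"older continuity of Brownian paths, for each integer $T\ge1$ there is $R_T$ such that, for every $n$, the event
\[X_n(T)\le R_T,\qquad\|w\|_{C^{1/3}[0,T]}\le R_T\]
has probability at least $1-2^{-T}\delta$. On this event $v_n$ maps $[0,T]$ into the compact set $S_{R_T}$, by \eqref{control}. Moreover $\|F_n(u_n)\|\le C\|m_n\|$ and $J_n$ is a contraction, so \eqref{incr} bounds $v_n$ in $C^{1/3}([0,T];\LL^2)$ by a constant independent of $n$ and $w$. By the Arzel\`a-Ascoli theorem, the pairs which satisfy these bounds for all $T$ lie in a compact subset of $\Omega$. Its $\mu_n$-measure is at least $1-\delta$.
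\end{proof}

\subsection{Identification of the limit points}
This step is deterministic. Fix $T,R>0$. Let $K_n\subset\Omega$ consist of the pairs $(v_n,w)$ for those $w\in\mathcal W$ for which $X_n(T)\le R$, and put
\[K(T,R)=\bigcap_{N\ge1}\overline{\bigcup_{n\ge N}K_n}\,.\]

\begin{lemma}\label{lem-limit}
Let $(u,w)\in K(T,R)$. Then\\
(a) for every $t\le T$ we have $u(t)\in S_R$ and $|u(t)|=1$ a.e. in $D$;\\
(b) $m(t)=u(t)\times\Delta u(t)$ exists in $\LL^2$ for a.e. $t\le T$, and $\int_0^T\|m\|^2dt\le R$;\\
(c) equation \eqref{mild} holds with $f=F(u,m)\in L^2(0,T;\LL^2)$.
\end{lemma}
\begin{proof}
Along some sequence of integers $n\to\infty$ there are paths $w_n\in\mathcal W$ such that the corresponding solutions of \eqref{eqn-n} satisfy $X_n(T)\le R$ and $(v_n,w_n)\to(u,w)$ in $\Omega$. By \eqref{control}, $v_n(t)\in S_R$ and $u_n\to u$ in $C([0,T];\LL^2)$. Since $S_R$ is closed and $|u_n|=1$, this proves (a).

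Passing to a subsequence, we may assume that $m_n\to m$ weakly in $L^2(0,T;\LL^2)$, for some $m$ with $\int_0^T\|m\|^2dt\le R$. Let $\vp\in\V$. By \eqref{div} and Lemma \ref{lem-B},
\[\lb m_n(t),\vp\rb=B(v_n(t),\vp)\longrightarrow B(u(t),\vp),\quad t\le T,\]
and these functions of $t$ are bounded by $R^{1/2}\|\nabla\vp\|$. Hence $\lb m(t),\vp\rb=B(u(t),\vp)$ for a.e. $t$. Both sides are continuous in $\vp$ for the $\HH^{1,2}$ norm, in which $\V$ is separable, so one null set of times serves for all $\vp$. This proves (b).

For $\psi\in L^2(0,T;\LL^2)$, dominated convergence gives $u_n\times\psi\to u\times\psi$ strongly in this space. Since $\lb u_n\times m_n,\psi\rb=-\lb m_n,u_n\times\psi\rb$, it follows that
\[F_n(u_n)=F(u_n,m_n)\longrightarrow F(u,m)\quad\text{weakly in }L^2(0,T;\LL^2).\]
Finally, $e^{\pm w_n(s)G}\to e^{\pm w(s)G}$ in the operator norm, uniformly in $s\le T$. So for each $t\le T$ we can take the weak limit in $\LL^2$ of both sides of \eqref{eqn-n}, and we obtain (c).
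\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{lem-tight} and the Prohorov theorem, a subsequence of $(\mu_n)$ converges weakly to a probability measure $\P$ on $\Omega$. Let $(u,W)$ be the coordinate process. Let $\mathcal F$ be the $\P$-completion of the Borel $\sigma$-field, and let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by $(u,W)$. The process $u$ is adapted and continuous in $\LL^2$, hence progressively measurable.

\par\medskip\noindent
\emph{The Wiener process.} Fix $t\ge0$. By Lemma \ref{lem-ode}, under every $\mu_n$ the path $W(t+\cdot)-W(t)$ has law $\mathbf P$ and is independent of the restriction of $(u,W)$ to $[0,t]$. Both are continuous functions on $\Omega$, and a weak limit of product measures is the product of the limits. So the same holds under $\P$. Thus $W$ is a Wiener process for the filtration of $(u,W)$ and, its paths being continuous, for the usual augmentation as well.

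\par\medskip\noindent
\emph{The paths.} By Theorem \ref{apriori} and the Chebyshev inequality, the closed set $\overline{\bigcup_{k\ge N}K_k}$ has $\mu_n$-measure at least $1-C_TR^{-2}$ whenever $n\ge N$. By the portmanteau theorem the same bound holds for $\P$. Letting $N\to\infty$ we find that
\begin{equation}\label{tail}
\P\big(K(T,R)\big)\ge1-C_TR^{-2},\quad T,R>0 .
\end{equation}
Hence, almost surely, for every integer $T$ the conclusions of Lemma \ref{lem-limit} hold with some $R$. This proves part (d) of the theorem and condition (i) of Definition \ref{def}. Part (c) follows from \eqref{incr} and the H\"older continuity of $W$.

\par\medskip\noindent
\emph{The equation.} Choose an orthonormal basis $(\vp_j)$ of $\LL^2$ contained in $\V$. Almost surely, for a.e. $t$,
\[m(t)=u(t)\times\Delta u(t)=\sum_jB(u(t),\vp_j)\vp_j .\]
By Lemma \ref{lem-B}, each $B(\cdot,\vp_j)$ is a Borel function on the $\sigma$-compact set $\bigcup_RS_R\subset\LL^2$. Therefore this series, replaced by $0$ if $u(t)$ is outside that set or if the series diverges, defines a progressively measurable version of $m$. Lemma \ref{lem-limit}(c) and Lemma \ref{lem-rot} now give \eqref{strat} with $f=\lambda_1m-\lambda_2u\times m$. Since $|u\times m|\le|m|$, this is part (b). Taking the inner product with $\vp$ and using
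\[\lb m,\vp\rb=B(u,\vp),\qquad-\lb u\times m,\vp\rb=\lb m,u\times\vp\rb=B(u,u\times\vp),\]
we obtain condition (iii) of Definition \ref{def}.

\par\medskip\noindent
\emph{The moments.} The function $\sup_{t\le T}\|\nabla u(t)\|^2$, with values in $[0,\infty]$, is lower semicontinuous on $\Omega$ and hence measurable. By Lemma \ref{lem-limit} and \eqref{tail}, each of the random variables
\[\sup_{t\le T}\|\nabla u(t)\|^2\qquad\text{and}\qquad\int_0^T\|m(t)\|^2\,dt\]
exceeds $R$ with probability at most $C_TR^{-2}$, so both are integrable. As $\|u(t)\|^2$ equals the volume of $D$, this proves condition (ii) of Definition \ref{def} and part (a). \qed

\begin{appendix}
\section{}
We state the general results of probability theory used above, apart from the elementary properties of the Wiener process and of the It\^o integral.

\par\medskip\noindent
\emph{The It\^o formula} \cite[Chapter 4]{DZ}. Let $H$ be a separable Hilbert space and $W$ a real Wiener process. Let $dy=p\,dt+q\,dW$, where $p$ and $q$ are progressively measurable with paths a.s. in $L^1(0,T;H)$ and $L^2(0,T;H)$ respectively. If $\Phi:H\to\R$ and its first two derivatives are uniformly continuous on bounded sets, then
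\[d\Phi(y)=\left(\Phi'(y)p+\tfrac12\Phi''(y)(q,q)\right)dt+\Phi'(y)q\,dW .\]

\par\medskip\noindent
\emph{The Prohorov and portmanteau theorems} \cite[Theorems 5.1 and 2.1]{Bi}. A tight sequence of Borel probability measures on a metric space has a weakly convergent subsequence. If $\mu_n\to\mu$ weakly, then $\mu(A)\ge\limsup_n\mu_n(A)$ for every closed set $A$.
\end{appendix}

\end{document}
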